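\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{hyperref}
\hypersetup{hidelinks,pdftitle={Canonical Projectivization by a Single Blowup}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\MM}{\mathcal M}
\newcommand{\m}{\mathfrak m}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\nBl}{\operatorname{Bl}^{\nu}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Aut}{Aut}
\begin{document}
\title[Projectivization by a single blowup]{Canonical Projectivization by a Single Blowup}
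\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bakhtary's theorem that a normal integral
separated algebraic space of finite type over any field has a canonical
quasi-projective model, unchanged over its quasi-projective core. Our
model is the normalized blowup of one intrinsic ideal. All the ideals
considered in the selection lie on the original space, where they can be
compared by colength. A pigeonhole argument then replaces the Hilbert
schemes of the original proof, and algebraic spaces need no separate
treatment. In characteristic zero, principalizing the same ideal once
gives a canonical smooth projective model of a smooth proper space.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

By Chow's lemma, every variety becomes quasi-projective after a blowup,
whose center can be kept away from a given quasi-projective open. The
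usual proof picks a projective compactification of that open, so
automorphisms of the variety have no reason to lift. Bakhtary
\cite{Bakhtary} recently showed that the choices can be removed, in all
dimensions and over all fields. We give a short proof of this result.

Let $X$ be a normal integral separated algebraic space of finite type
over a field $k$. As recalled in Section~\ref{sec:prelim}, it has only
finitely many maximal quasi-projective opens. Their intersection $U(X)$,
the \emph{quasi-projective core}, is therefore a nonempty
quasi-projective open. An isomorphism is \emph{semilinear} if it covers
an isomorphism of ground fields.

\begin{theorem}[Normal models]\label{thm:normal}
Every normal integral separated algebraic space $X$ of finite type over
a field carries a canonical nonzero coherent ideal $I_X$, whose
normalized blowup
\[
 P(X)=\nBl_{I_X}X\longrightarrow X
\]
satisfies the following.
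\begin{enumerate}
\item $P(X)$ is a normal quasi-projective variety, projective when $X$
is proper.
\item $I_X$ is the unit ideal on $U(X)$, so $P(X)\to X$ is an
isomorphism over $U(X)$.
\item If $X$ is quasi-projective, then $I_X=\OO_X$ and $P(X)=X$.
\item A semilinear isomorphism $X\to X'$ carries $I_X$ to $I_{X'}$ and
lifts uniquely to an isomorphism $P(X)\to P(X')$. Lifting preserves
identities and composition.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem~1.1]{Bakhtary}, which asserts the same
properties for a tower of at most $\dim X$ normalized blowups, or
$\dim X+1$ if $X$ is not a scheme. Indeed, take the empty tower when $X$
is quasi-projective. Otherwise $\dim X\geq1$, and take the tower with
the one step $P(X)\to X$. Theorem~\ref{thm:marked} below allows any
nonempty quasi-projective open in place of $U(X)$.

The smooth statement \cite[Theorem~1.2]{Bakhtary} follows by
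principalizing $I_X$.

\begin{theorem}[Smooth models]\label{thm:smooth}
Fix a principalization procedure as in Section~\ref{sec:smooth}. To each
smooth proper integral algebraic space $X$ over a field of
characteristic zero one can canonically attach a finite sequence
\[
 P_{\mathrm{sm}}(X)=X_r\longrightarrow\cdots\longrightarrow X_0=X
\]
of blowups in smooth centers lying over $X\setminus U(X)$, such that
$P_{\mathrm{sm}}(X)$ is a smooth projective variety. If $X$ is
projective, then $r=0$. A semilinear isomorphism has a unique lift to
every stage, and lifting preserves identities and composition.
\end{theorem}

In particular, the abstract group $\Aut_k(X)$ acts faithfully on both
models. As in \cite{Bakhtary}, the definitions are intrinsic and use no
representatives of isomorphism classes. Also as there, they are not
effective, and we claim no compatibility with field extensions or smooth
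morphisms.

\subsection{Earlier work}

Rydh \cite[\S3.3]{Rydh} asked how functorial Chow's lemma can be made,
and Meng, Perroni and Zhang \cite[Question~1.4]{MPZ} asked for projective
models of Moishezon manifolds equivariant under all automorphisms. Jia
and Meng \cite[Theorem~1.1]{JiaMeng} obtained equivariance under the
stabilizer of a big class. They blow up a sum of ideals and work on the
opens where one summand generates the sum. Bakhtary adapted that idea to
smooth proper varieties of dimension at most four in characteristic zero
\cite{BakhtaryLow}, and then proved the general theorems in
\cite{Bakhtary}.

We keep three ideas from \cite{Bakhtary}. The first is to measure
progress by the dimension of a bad locus in the original space. The
second is to avoid choices by multiplying a finite set of ideals that
are maximal for the desired property. The third is the way a sum
inherits that property: find one summand that generates it at a given
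finite set of points, and appeal to Benoist's theorem
\cite[Propositions~4.3 and~4.4]{Bakhtary}. We prove what we need of
these, and our proofs quote no result of \cite{Bakhtary}.

What changes is the collection from which the ideals are selected, and
the reason the selection is finite. The extremal choice in
Proposition~\ref{prop:finite} is of the kind used for the infinite
$\Delta$-system lemma of Erd\H{o}s and Rado \cite{ErdosRado}. Colengths
also occur in \cite[\S3]{BakhtaryLow}, where they serve a different
purpose: they prove termination of a preparation in codimension two.

\subsection{The colength mechanism}

In \cite{Bakhtary}, each new ideal lives on the modification $Y\to X$
already built. Over a generic point of the bad locus, its zero set can
have positive dimension. The candidates are therefore bounded by Hilbert
polynomials and studied in families. This requires a canonical relative
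polarization, coefficient fields, Hilbert schemes, and a closedness
statement on them.

We push the candidates down to $X$. There they lie in a fixed ideal $B$,
and have \emph{finite colength} in $B$ at the generic points in question.
Suppose that infinitely many maximal candidates have bounded colength.
Among the ideals containing infinitely many of them, take one, $H$, of
greatest colength. At any relevant point of its blowup, all but finitely
many of the candidates inside $H$ generate $H$, since otherwise the
exceptions would have a sum of greater colength. It follows that $H$ is
itself a candidate, against maximality.

This argument uses only stalks and lengths, so it applies directly to
algebraic spaces. No completed neighborhoods are needed, and the
companion schematization theorem \cite[Theorem~1.4]{Bakhtary} is neither
used nor reproved.

Section~\ref{sec:prelim} recalls the two inputs, Benoist's theorem and
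the ordinary Chow lemma; the original proof uses both as well.
Sections~\ref{sec:colength} and~\ref{sec:construction} prove
Theorem~\ref{thm:normal}. Section~\ref{sec:smooth} deduces
Theorem~\ref{thm:smooth}, and Section~\ref{sec:oda} computes an example.

\subsection{Conventions}

A \emph{space} is an integral separated algebraic space of finite type
over $k$, and an \emph{ideal} is a coherent ideal sheaf. For $T\to X$,
we write $I\OO_T$ for the ideal generated by $I$ on $T$. The dimension
$\dim x$ of a point is that of its closure. Stalks $\FF_x$ are \'etale
stalks at a geometric point over $x$; on a scheme, ordinary stalks serve
equally well. A morphism is \emph{projective} if it is proper,
representable by schemes, and has a relatively ample line bundle.
Quasi-projectivity of a space always means quasi-projectivity over $k$.

For a nonzero ideal $I$ on a normal space $X$, let
$\pi_I\colon\nBl_IX\to X$ be the normalized blowup. Since normalization
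is finite, $\pi_I$ is projective, and the ideal generated by $I$ is a
$\pi_I$-ample line bundle. The map is an isomorphism wherever $I$ is
invertible. For a birational morphism $T\to X$ of normal spaces and
nonzero ideals $I,J$ on $X$, we use two standard facts.
\begin{enumerate}
\item[(a)] $T\to X$ factors through $\nBl_IX$ if and only if $I\OO_T$
is invertible. The factorization is unique.
\item[(b)] $IJ\OO_T$ is invertible if and only if both $I\OO_T$ and
$J\OO_T$ are.
\end{enumerate}
Fact (a) combines the universal properties of blowup and normalization.
Fact (b) holds because a factor of an invertible ideal in a domain is
invertible.

\section{Quasi-projective opens and Chow's lemma}\label{sec:prelim}

A normal separated scheme of finite type over any field has finitely
many maximal quasi-projective opens. This is a theorem of Benoist
\cite[Theorem~9]{Benoist}, extending one of W{\l}odarczyk
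\cite[Theorem~A]{Wlodarczyk1999}. It holds for a normal space too,
because every quasi-projective open lies in the largest open subscheme,
which is dense \cite[Tags~03JH and~06NH]{Stacks}. We use it through the
following form of the Chevalley--Kleiman criterion; compare
\cite[Corollary~2]{Benoist} and \cite[Lemma~2.1]{Bakhtary}.

\begin{lemma}\label{lem:finite-sets}
Let $S$ be a set of points of a normal space. If every finite subset of
$S$ lies in a quasi-projective open, then so does $S$.
\end{lemma}

\begin{proof}
Otherwise pick a point of $S$ outside each maximal quasi-projective
open. These finitely many points lie in no quasi-projective open, since
by noetherianness any such open is contained in a maximal one.
\end{proof}

The second input is classical; see \cite[I, \S5.7]{RG} and
\cite[Theorem~3.5]{Rydh}. For completeness we recall how it follows from
the flattening theorem of Raynaud and Gruson
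\cite[I, Th\'eor\`eme~5.7.9]{RG}. That theorem says that if a morphism of
spaces $\Gamma\to Y$ is flat over a nonempty open $W\subset Y$, then the
strict transform $\Bl_{K\OO_\Gamma}\Gamma\to\Bl_KY$ is flat for some
ideal $K$ that is unit on $W$. If $\Gamma\to Y$ is an isomorphism over
$W$, this strict transform is flat, separated and birational, and so is
an open immersion.

\begin{lemma}[Chow's lemma]\label{lem:chow}
For every nonempty quasi-projective open $W$ of a normal space $Y$, some
ideal $K$, unit on $W$, has $\nBl_KY$ quasi-projective.
\end{lemma}

\begin{proof}
Embed $W$ as an open in a projective variety $P$, and let
$\Gamma\subset Y\times_kP$ be the reduced closure of the diagonal copy of
$W$. Both projections are isomorphisms over $W$, by separatedness, and
$\Gamma\to Y$ is proper. Flattening $\Gamma\to P$ gives a blowup
$\Gamma'$ of $\Gamma$, unchanged over $W$, that is open in a blowup of
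$P$. Thus $\Gamma'$ is quasi-projective. Flattening $\Gamma'\to Y$ gives
an ideal $K$, unit on $W$, and an open immersion of a blowup of $\Gamma'$
into $\Bl_KY$. This immersion is proper, hence an isomorphism. So
$\Bl_KY$ and its normalization are quasi-projective.
\end{proof}

\section{Ideals of bounded colength}\label{sec:colength}

Fix a normal space $X$ of dimension $n$ and a nonempty quasi-projective
open $U\subset X$. For $0\leq d\leq n$, consider the set of points
\[
 S_d=U\cup\{x\in X:\dim x\geq d\}.
\]
These sets increase from $S_n=U$ to $S_0=X$.

\begin{definition}\label{def:good}
An ideal $I\subset\OO_X$ is \emph{admissible} if it is unit on $U$. It
is \emph{$d$-good} if it is admissible and $\pi_I^{-1}(S_d)$ lies in a
quasi-projective open of $\nBl_IX$.
\end{definition}

The unit ideal is $n$-good, and we want a canonical $0$-good ideal. We
first record how goodness passes to other modifications.

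\begin{lemma}\label{lem:transfer}
Let $J$ be $d$-good, and let $T\to X$ be a projective birational
morphism from a normal space. Then one quasi-projective open of $T$
contains all points over $S_d$ at which $J\OO_T$ is invertible.
\end{lemma}

\begin{proof}
Let $O\subset T$ be the open where $J\OO_T$ is invertible, and let
$g\colon O\to\nBl_JX$ be the map given by (a). Choose a quasi-projective
open $Q\supset\pi_J^{-1}(S_d)$. Then $g^{-1}(Q)$ contains the indicated
points, and the graph of $g$ immerses it in $T\times_XQ$. This fiber
product is projective over $Q$, so it is a quasi-projective scheme.
Hence so is $g^{-1}(Q)$.
\end{proof}

For a coherent sheaf $\FF$ on $X$, put
\[
 \ell_d(\FF)=\sum_{\dim x\geq d}\length_{\OO_{X,x}}\FF_x
 \ \in\ \{0,1,2,\ldots,\infty\}.
\]
This is additive in short exact sequences. It is finite when
$\dim\Supp\FF\leq d$: only generic points of the support can then
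contribute, and the stalks there have finite length. For an admissible
ideal $B$ and an integer $c\geq0$, define
\[
 \GG_d(B,c)=\{J\subset B:\ J\text{ is $d$-good and }\ell_d(B/J)\leq c\}.
\]
Let $\MM_d(B,c)$ be the set of members of $\GG_d(B,c)$ that are maximal
under inclusion. By noetherianness, it is nonempty whenever
$\GG_d(B,c)$ is.

\subsection{Finiteness of maximal members}

\begin{proposition}\label{prop:finite}
For every admissible ideal $B$ and every $c\geq0$, the set
$\MM=\MM_d(B,c)$ is finite.
\end{proposition}

\begin{proof}
Suppose not. Call an ideal $H\subset B$ \emph{large} if it contains
infinitely many members of $\MM$. Then $B$ is large. Every large $H$ is
admissible and satisfies $\ell_d(B/H)\leq c$, since it contains a member
of $\MM$. Choose a large $H$ for which $\ell_d(B/H)$ is greatest. It
suffices to show that $H$ is $d$-good. For then $H\in\GG_d(B,c)$, so
every member of $\MM$ contained in $H$ equals $H$, and $H$ cannot be
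large.

Put $T=\nBl_HX$. Let $t\in T$ lie over $x\in S_d$, and write
$A=\OO_{T,t}$, with maximal ideal $\m$. Say that an ideal $J\subset H$
\emph{fails at $t$} if $JA\neq HA$. As $HA$ is free of rank one over
$A$, this is equivalent to $JA\subset\m HA$. In particular, a sum of
ideals that fail at $t$ also fails at $t$.

We claim that only finitely many members of $\MM$ contained in $H$ fail
at $t$. Otherwise their sum $N\subset H$ is large and fails at $t$, so
$N_x\neq H_x$. Both ideals are unit on $U$. Hence $x\notin U$, and
therefore $\dim x\geq d$. This gives
\[
 \ell_d(B/N)=\ell_d(B/H)+\ell_d(H/N)>\ell_d(B/H),
\]
contrary to the choice of $H$. The claim follows.

Now let $\Sigma$ be a finite set of points of $T$ over $S_d$. Since $H$
is large, the claim provides $J\in\MM$, contained in $H$, that fails at
no point of $\Sigma$. Thus $J\OO_T$ is invertible at each point of
$\Sigma$, and Lemma~\ref{lem:transfer} places $\Sigma$ in a
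quasi-projective open of $T$. By Lemma~\ref{lem:finite-sets}, $H$ is
$d$-good.
\end{proof}

\subsection{Existence of members}

It remains to find an intrinsic $B$ for which some $\GG_d(B,c)$ is
nonempty. Let $I$ be admissible and put $Y=\nBl_IX$. Normality of $X$
gives $\pi_{I*}\OO_Y=\OO_X$, so
\[
 B_m(I)=I\cdot\pi_{I*}(I^m\OO_Y)\qquad(m\geq0)
\]
is an admissible ideal on $X$. The second factor is the integral closure
of $I^m$, and $B_0(I)=I$. The next proof is the usual argument that a
composite of blowups is a blowup \cite[I, Lemme~5.1.4]{RG}, with
attention to the ideal it produces.

\begin{proposition}\label{prop:existence}
Let $0\leq d<n$, and let $I$ be $(d+1)$-good. Then
$\GG_d(B_m(I),c)$ is nonempty for some integers $m,c\geq0$.
\end{proposition}

\begin{proof}
Write $\pi=\pi_I\colon Y\to X$, and choose a quasi-projective open
$W\subset Y$ containing $\pi^{-1}(S_{d+1})$. The closed set
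$Z=\pi(Y\setminus W)$ is disjoint from $S_{d+1}$. Thus
$Z\cap U=\varnothing$ and $\dim Z\leq d$.

By Lemma~\ref{lem:chow}, there is an ideal $K$ on $Y$, unit on $W$, with
$\nBl_KY$ quasi-projective. The invertible ideal $L=I\OO_Y$ is
$\pi$-ample. Hence $\pi^*\pi_*(KL^m)\to KL^m$ is surjective for large
$m$, as one checks on a finite affine \'etale cover of $X$. Fix such an
$m$ and set
\[
 J'=\pi_*(KL^m)\subset\pi_*(L^m),\qquad J=IJ'\subset B_m(I).
\]
Surjectivity says that $J'\OO_Y=KL^m$.

Over $X\setminus Z$ the ideal $K$ is unit, so $J=B_m(I)$ there.
Consequently $J$ is admissible and $c=\ell_d(B_m(I)/J)$ is finite.

Finally, let $T\to X$ be birational with $T$ normal. By (a) and (b),
$J\OO_T$ is invertible exactly when $T\to X$ factors through $Y$ and
$J'\OO_T=KL^m\OO_T$ is invertible. By the same facts, this holds exactly
when $T\to X$ factors through $\nBl_KY$. So $\nBl_JX\cong\nBl_KY$ is
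quasi-projective, and in particular $J$ is $d$-good.
\end{proof}

\section{The canonical ideal}\label{sec:construction}

Keep $X$ and $U$ as in Section~\ref{sec:colength}. We define a $d$-good
ideal $I_d$ by descending induction on $d$, starting from $I_n=\OO_X$.
Given $I_{d+1}$, let $(m,c)$ be the lexicographically least pair of
nonnegative integers with $\GG_d(B_m(I_{d+1}),c)\neq\varnothing$. It
exists by Proposition~\ref{prop:existence}. Put
\begin{equation}\label{eq:rule}
 I_d=\prod_{J\in\MM_d(B_m(I_{d+1}),\,c)}J.
\end{equation}
The product is nonempty, and it is finite by
Proposition~\ref{prop:finite}. Thus $I_d$ is an admissible ideal. By
(b), each factor $J$ becomes invertible on all of $\nBl_{I_d}X$.
Applying Lemma~\ref{lem:transfer} to any one factor shows that $I_d$ is
$d$-good, which completes the induction. Set $I_{X,U}=I_0$.

\begin{theorem}[Marked normal models]\label{thm:marked}
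Let $U$ be a nonempty quasi-projective open of a normal space $X$. The
ideal $I_{X,U}$ is unit on $U$, and its normalized blowup is
quasi-projective. It equals $\OO_X$ if $X$ is quasi-projective. A
semilinear isomorphism of pairs $(X,U)\to(X',U')$ carries $I_{X,U}$ to
$I_{X',U'}$ and lifts uniquely to the normalized blowups. Lifting
preserves identities and composition.
\end{theorem}

\begin{proof}
The first assertion says that $I_0$ is $0$-good. Suppose that $X$ is
quasi-projective and $I_{d+1}=\OO_X$. Then $\OO_X$ is the greatest
member of $\GG_d(B_0(I_{d+1}),0)$, so $I_d=\OO_X$. This proves the
second assertion by induction.

A semilinear isomorphism of pairs preserves dimensions of points,
lengths of stalks, normalized blowups and quasi-projectivity of opens.
It therefore identifies the sets $S_d$, the $d$-good ideals, the
functions $\ell_d$ and the operations $B_m$ on the two sides. If it
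carries $I_{d+1}$ to its counterpart, then the least pairs $(m,c)$ agree
and the factors in \eqref{eq:rule} correspond bijectively. By induction
it carries $I_{X,U}$ to $I_{X',U'}$, and so lifts to an isomorphism of
the normalized blowups. Two lifts agree on the dense open $U$. Since
the source is integral and the target separated, they are equal.
Uniqueness shows that identities and composition are preserved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Take $I_X=I_{X,U(X)}$. A semilinear isomorphism matches the maximal
quasi-projective opens, and hence the cores. If $X$ is proper, then
$P(X)$ is proper as well as quasi-projective, so it is projective.
Everything else is contained in Theorem~\ref{thm:marked}.
\end{proof}

\section{Smooth models in characteristic zero}\label{sec:smooth}

We use functorial principalization in the following form. There is a
procedure assigning to each nonzero ideal $I$ on a smooth space $X$,
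over a field of characteristic zero, a finite sequence of blowups
$X_r\to\cdots\to X_0=X$ such that:
\begin{enumerate}
\item[(i)] the centers are nonempty, smooth, and lie over the zero set
of $I$;
\item[(ii)] the ideal $I\OO_{X_r}$ is invertible;
\item[(iii)] semilinear isomorphisms of pairs $(X,I)$ transport the
whole sequence, with its centers.
\end{enumerate}
For schemes see \cite[Theorem~1.0.1 and \S2.3]{Wlodarczyk2005} or
\cite[Theorem~3.35]{Kollar}. These procedures commute with \'etale
surjections, so they extend to algebraic spaces
\cite[3.42 and Corollary~3.43]{Kollar}. Fix any procedure satisfying
(i)--(iii), for instance W{\l}odarczyk's, which is the one used in
\cite{Bakhtary}.

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Apply the procedure to $I_X$. By (i), the centers lie over
$X\setminus U(X)$, and there are none when $X$ is projective. The space
$X_r$ is smooth, and $X_r\to X$ is projective and birational. Since
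$I_X$ is $0$-good, (ii) and Lemma~\ref{lem:transfer} show that $X_r$ is
quasi-projective. Being proper, it is projective. A semilinear
isomorphism transports $I_X$, and so lifts to every stage by (iii).
Uniqueness of the lifts and the composition law follow as in
Theorem~\ref{thm:marked}.
\end{proof}

The application to complex manifolds is then deduced as in
\cite[Corollary~7.2]{Bakhtary}.

\begin{corollary}
Every compact connected Moishezon manifold $M$ becomes projective after
a finite sequence of blowups in smooth centers, through which all
biholomorphisms of $M$ lift.
\end{corollary}

\begin{proof}
Analytification is an equivalence from proper complex algebraic spaces
to compact Moishezon spaces \cite[Theorem~7.3]{Artin}. Thus
$M=X^{\mathrm{an}}$ for a smooth proper space $X$, and every
biholomorphism of $M$ comes from an automorphism of $X$. Analytify the
sequence of Theorem~\ref{thm:smooth}.
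\end{proof}

\section{The rule on Oda's threefold}\label{sec:oda}

Let $X$ be Oda's smooth complete nonprojective toric threefold. We take
its geometry from \cite[\S8]{Bakhtary}: there are disjoint smooth curves
$C_1,C_2,C_3$ such that each $\Bl_{C_i}X$ is projective, and the maximal
quasi-projective opens are the three sets $X\setminus C_i$.

With $U=U(X)$ we have $S_2=U$, so $I_2=\OO_X$. The set $S_1$ consists of
$U$ and the generic points of the three curves. No quasi-projective open
of $X$ contains all three points, so a $1$-good ideal cannot be unit at
all of them. It is therefore contained in the ideal $I_{C_i}$ of one of
the curves. Each $I_{C_i}$ is itself $1$-good, with
$\ell_1(\OO_X/I_{C_i})=1$. Hence the least pair for $d=1$ is $(0,1)$, and
\[
 \MM_1(\OO_X,1)=\{I_{C_1},I_{C_2},I_{C_3}\},\qquad
 I_1=I_{C_1}I_{C_2}I_{C_3}.
\]
By Lemma~\ref{lem:transfer}, $I_1$ is already $0$-good, so the last step
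has least pair $(0,0)$ and gives $I_X=I_1$. Thus $P(X)$ is the blowup of
$C_1\cup C_2\cup C_3$. This is also the normal model found in
\cite[\S8.1]{Bakhtary}, although we do not claim that the two rules
always agree. The example shows that $\MM_d(B,c)$ can have several
members, which is why \eqref{eq:rule} takes a product.

\end{document}
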